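\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\ID}{\mathbf{1}}
\newcommand{\CAS}{\mathrm{C}_2}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The Commutative Limit of Scalar Field Theory on Fuzzy $S^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quartic scalar field on fuzzy $S^4$ is studied non-perturbatively at
large matrix size. In a weak coupling limit, which we solve exactly, the
theory is non-local however strongly the Kaluza-Klein modes of $\CP^3$ are
suppressed. We prove that, after a polynomial modification of the Laplacian,
the matrix model reproduces the regularized commutative theory on $S^4$ at
any coupling and for either sign of the mass term, with an explicit error
that vanishes as the cutoff is removed. The same argument gives continuum
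$\phi^4_2$ theory as a limit on the fuzzy two-sphere.
\end{abstract}

\section{Introduction}

A non-perturbative regularization of a field theory must do two things. It
must leave finitely many variables, and its expectation values must approach
those of the intended theory. The fuzzy approach \cite{Madore} meets the
first requirement by replacing functions with matrices, and unlike the
lattice it keeps the continuous symmetries of the space. This paper concerns
the second requirement.

For four dimensional physics the natural example is $S^4$
\cite{GKP,Ramgoolam}. Its matrix algebra is that of fuzzy $\CP^3$, and most
of its modes have no counterpart on the sphere. Medina and O'Connor
\cite{MO} found a combination of Casimirs that vanishes on the $S^4$ modes
and is positive on the rest. When this is added to the Laplacian with
coefficient $h$, the extra modes disappear as $h\to\infty$ at a fixed level
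$L$ of the approximation. The mechanism was extended to $S^3$ \cite{DO} and
to spheres of all dimensions \cite{quadrics}, and was given a geometrical
form and a spinor version in \cite{MHOD}. These results identify the modes
that survive at fixed $L$. They do not say what the interacting quantum
theory becomes as $L\to\infty$, or how fast $h$ must grow. The decoupling of
the extra modes has recently been raised again for Landau level models on
$S^4$ \cite{LeeNaskar}.

The obstacle to a commutative limit is UV/IR mixing \cite{Vaidya,CMS}. On
the fuzzy two-sphere, $S^2_F$, it can be removed in perturbation theory by
normal ordering the vertex \cite{DOP}, but this is not expected to suffice
in four dimensions. Vaidya and Ydri \cite{VY} found a quadratically
divergent mixing on $S^2_F\times S^2_F$ at one loop, and introduced a second
cutoff, of order $\sqrt L$, to control it. Steinacker \cite{Steinacker}
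obtained the non-local one loop action on general fuzzy spaces in a coherent
state approximation. On the basis of simulations on $S^2_F$, Garc\'\i a
Flores, Martin and O'Connor \cite{GMO} conjectured that a higher derivative
term would restore the commutative theory. We take the ideas of a second
scale and of a higher derivative term from \cite{VY,GMO}. We know of no
earlier non-perturbative proof, in two dimensions or in four, that they
succeed.

We will establish two results, both without expanding in the coupling.

The first is the exact large $L$ limit of the model of \cite{MO} when the
coupling is scaled to keep the tadpole finite. The limit is non-local for
every choice of $h=h(L)\in[0,\infty]$. The extra modes still contribute when
$h$ is of order $L^2\ln L$, and drop out when $h$ grows faster.

The second, and main, result is that the kinetic operator
\begin{equation}
K=(\mu^2+\Delta_h)\left(1+\frac{\Delta_h}{\Lambda^2}\right)^3,
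\label{K}
\end{equation}
with $\Delta_h$ the Laplacian of \cite{MO}, does give the commutative
quantum theory. Expectation values of bounded Lipschitz observables of the
whole field differ from those on ordinary $S^4$, with the same regulator and
the same bare parameters, by at most a constant times
\begin{equation}
\left(\frac{\Lambda^6}{L}+\frac{\Lambda^8}{h^2}\right)^{1/2}.
\end{equation}
This holds at any positive coupling, uniformly in a mass counterterm of
order $\Lambda^2$ and of either sign.

Section 2 reviews $S^4_F$ and the maps between matrices and functions.
Section 3 evaluates the group theoretic factor in the non-planar tadpole,
and section 4 takes the large $L$ limit of the original model. In section 5
we compare a general matrix model with its commutative counterpart. Section
6 gives the resulting prescription on $S^4_F$ and its analogue on $S^2_F$,
and section 7 concludes.

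\section{Matrices and functions on $S^4_F$}

We set the radius to one, and normalize integrals and traces so that
$\int 1=1$ and $\tau(\ID)=1$, where $\tau=Tr/d_L$ and
$d_L=(L+1)(L+2)(L+3)/6$. The norms are $\|f\|^2=\int f^2$ and
$\|\Phi\|^2=\tau(\Phi^2)$.

Let us first recall the construction in \cite{MO}. The $L$ fold symmetric
power of $\mathbb{C}^4$ has dimension $d_L$ and is irreducible under both
$Spin(6)$ and $Spin(5)$. Summing the Dirac matrices $\Gamma_a$ over the $L$
factors gives matrices $J_a$. The coordinates $X_a=J_a/\sqrt{L(L+4)}$
satisfy $X_aX_a=\ID$, and their commutators have operator norm at most
$2/L$. The Hermitian matrices decompose into the $SO(6)$ representations
$(n,n,0)$ with $n\le L$. Each of these is the sum of the $SO(5)$
representations $(n,m)$ with $0\le m\le n$, of dimension\footnote{The factor
$(n+1)(n+2)$ is misprinted as $n(n+2)$ in the preprint of \cite{MO}.}
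\begin{equation}
dim(n,m)=\tfrac16(2n+3)(2m+1)\big[(n+1)(n+2)-m(m+1)\big].
\label{dim}
\end{equation}
The Casimirs $\CAS^{SO(6)}$ and $\CAS^{SO(5)}$ have eigenvalues $2n(n+3)$
and $n(n+3)+m(m+1)$, so that
\begin{equation}
\Delta_h=\tfrac12\CAS^{SO(6)}
+\tfrac h2\big(2\CAS^{SO(5)}-\CAS^{SO(6)}\big)
\end{equation}
has eigenvalues $n(n+3)+hm(m+1)$. The $S^4$ modes are those with $m=0$.

We write $\Phi=\sum\Phi_\alpha\V_\alpha$, where the $\V_\alpha$ are
orthonormal Hermitian polarization tensors, each lying in some $(n,m)$. By
Schur's lemma
\begin{equation}
\sum_{\alpha\in(n,m)}\V_\alpha^2=dim(n,m)\,\ID .
\label{schur}
\end{equation}
We will often combine this with the Schwarz inequality
$|\tau(ABAB)|\le\tau(A^2B^2)$ for Hermitian $A$ and $B$.

A unit vector $z\in\mathbb{C}^4$ defines a coherent state
$|z\rangle=z^{\otimes L}$ and a point $x_a=z^\dag\Gamma_az$ of $S^4$. Let
$\rho_x$ be the average of $|z\rangle\langle z|$ over the fibre above $x$.
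It is a density matrix, and $d_L\int\rho_x=\ID$. The symbol and quantization
maps
\begin{equation}
(\sigma\Phi)(x)=Tr(\rho_x\Phi),\qquad \Q f=d_L\int f(x)\rho_x
\end{equation}
are equivariant and adjoint to each other. They obey the Berezin-Lieb
inequalities \cite{Berezin,Lieb}
\begin{equation}
\int(\sigma\Phi)^4\le\tau(\Phi^4),\qquad
\tau\big((\Q f)^4\big)\le\int f^4 .
\label{berezinlieb}
\end{equation}
The first is the integral of Jensen's inequality in the state $\rho_x$. For
the second, the eigenvalue of $\Q f$ on a unit eigenvector $v$ is the mean
of $f$ in the probability density $d_L\,v^\dag\rho_xv$. One applies Jensen's
inequality to this mean and sums over $v$.

The Berezin transform on $\CP^3$ has on $(n,n,0)$ the known
eigenvalue\footnote{In terms of four oscillators,
$d_L\int(z_1\bar z_2)^n|z\rangle\langle z|
=\frac{(L+3)!}{(L+n+3)!}\,a_1^n(a_2^\dag)^n$, and the expectation value of
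$a_1^n(a_2^\dag)^n$ in $|z\rangle$ is $\frac{L!}{(L-n)!}(z_1\bar z_2)^n$.}
\begin{equation}
b_n=\prod_{j=0}^{n-1}\frac{L-j}{L+4+j},\qquad
0\le 1-b_n\le\frac{n(n+3)}{L+4},
\label{bn}
\end{equation}
which vanishes for $n>L$. A harmonic of degree $n$ on $S^4$ lifts to
$(n,n,0)$, since $(n,0)$ occurs nowhere else. Hence $\sigma\Q=b_n$ on such
harmonics. If $Y_\alpha$ are real orthonormal spherical harmonics, we can
therefore choose the tensors with $m=0$ so that
\begin{equation}
\Q Y_\alpha=\sqrt{b_n}\,\V_\alpha,\qquad
\sigma\V_\alpha=\sqrt{b_n}\,Y_\alpha .
\label{modes}
\end{equation}
The map $\sigma$ annihilates the modes with $m\ge1$, and $\Q$ annihilates
the harmonics with $n>L$.

\section{The representation content of the tadpole}

By (\ref{schur}) a planar loop carries the same weight as a commutative one.
A non-planar loop carries the weight $w_{\alpha\beta}$, defined as the
average of $\tau(\V_\alpha\V_\beta\V_\alpha\V_\beta)$ over the two
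representations containing $\alpha$ and $\beta$. By invariance it is enough
to average over either one, and $|w_{\alpha\beta}|\le1$.

For $\alpha\in(0,0)$ the weight is 1. For $\alpha\in(1,0)$ the tensors are
$\sqrt5X_a$. Since $[J_a,[J_a,\cdot]]=4(\CAS^{SO(6)}-\CAS^{SO(5)})$, we have
for $\beta\in(n,m)$
\begin{equation}
X_a\V_\beta X_a=t_\beta\V_\beta,\qquad
t_\beta=1-2\,\frac{n(n+3)-m(m+1)}{L(L+4)}\in[-1,1],
\label{t}
\end{equation}
and the weight is exactly $t_\beta$.

Now fix $l$, and regard the $Y_\alpha$ in $(l,0)$ as homogeneous harmonic
polynomials on $\mathbb{R}^5$. The addition theorem is the polynomial
identity
\begin{equation}
\frac{\sum_\alpha Y_\alpha(x)Y_\alpha(y)}{dim(l,0)}
=|x|^l|y|^l\,p_l\!\left(\frac{x\cdot y}{|x||y|}\right),\qquad
p_l(t)=\frac{2P'_{l+1}(t)}{(l+1)(l+2)},
\label{addition}
\end{equation}
where $P_{l+1}$ is the Legendre polynomial and $p_l(1)=1$. Substitute left
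multiplication by $X_a$ for $x_a$, and right multiplication for $y_a$. As
operators on the Hilbert space of matrices these have norm at most 1 and
commutators of norm at most $2/L$. Any reordering in (\ref{addition})
therefore costs $O(1/L)$ in norm, with a constant depending only on $l$. On
the right $x^2$ and $y^2$ become 1, and $x\cdot y$ becomes the operator in
(\ref{t}). On the left the symmetrically ordered polynomial $Y_\alpha(X)$
equals $\gamma\V_\alpha$ for one real constant $\gamma$, because $(l,0)$
occurs only once. Thus $\gamma^2w_{\alpha\beta}=p_l(t_\beta)+O(1/L)$. The
case $\V_\beta=\ID$ gives $\gamma^2=1+O(1/L)$, and so
\begin{equation}
w_{\alpha\beta}=p_l(t_\beta)+O(1/L)\qquad
\hbox{for $\alpha\in(l,0)$, uniformly in $\beta$.}
\label{edmonds}
\end{equation}
This is the $S^4$ analogue of the $6j$ asymptotics used on $S^2_F$ in
\cite{CMS}.

\section{The large $L$ limit with a second order Laplacian}

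In this section we take the model of \cite{MO} with a quartic potential,
\begin{equation}
S[\Phi]=\tau\left(\tfrac12\Phi(\Delta_h+\mu^2)\Phi
+\tfrac\lambda4\Phi^4\right),\qquad \mu^2>0,\quad\lambda>0 .
\label{original}
\end{equation}
We allow $0\le h\le\infty$, where $h=\infty$ means that only the modes with
$m=0$ are kept. Let $k_\alpha$ be the eigenvalues of $\Delta_h+\mu^2$, and
put $I_s=\sum_\alpha k_\alpha^{-s}$. No representation is repeated, so the
exact propagator and the mean Hessian are diagonal:
\begin{equation}
\av{\Phi_\alpha\Phi_\beta}=G_\alpha\delta_{\alpha\beta},\qquad
\av{\partial_\alpha\partial_\beta S}
=(k_\alpha+\lambda\Pi_\alpha)\delta_{\alpha\beta}.
\end{equation}
Here
\begin{equation}
\Pi_\alpha=\av{\tau(2\V_\alpha^2\Phi^2+\V_\alpha\Phi\V_\alpha\Phi)}
=\sum_\beta G_\beta(2+w_{\alpha\beta})
\label{Pi}
\end{equation}
is the tadpole built from exact propagators. We write $G(l)$ for $G_\alpha$
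on $(l,0)$.

Our first task is to bound everything other than the tadpole. The Hessian of
$\tau(\Phi^4)$ is non-negative by the Schwarz inequality. The Brascamp-Lieb
inequality (\cite{BL}, Theorem 4.1) states that, for a strictly convex
action, the variance of $F$ is at most
$\av{\nabla F\cdot(S'')^{-1}\nabla F}$. In our case it gives
\begin{equation}
\av{F^2}-\av{F}^2\le\sum_\beta\frac{\av{(\partial_\beta F)^2}}{k_\beta}.
\label{BL}
\end{equation}
In particular $G_\alpha\le1/k_\alpha$, and so $0\le\Pi_\alpha\le3I_1$. Now
write
\begin{equation}
\partial_\alpha S=(k_\alpha+\lambda\Pi_\alpha)\Phi_\alpha+\lambda R_\alpha,
\qquad R_\alpha=\tau(\V_\alpha\Phi^3)-\Pi_\alpha\Phi_\alpha .
\label{R}
\end{equation}
The polynomial $R_\alpha$ and its second derivatives have mean zero because
they are odd. Its first derivatives have mean zero by the definition of
$\Pi_\alpha$. We can therefore apply (\ref{BL}) three times,\footnote{The
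iteration of a variance inequality, and the use of integration by parts to
prove normality, are familiar in probability; see e.g. \cite{Chatterjee}.}
and since the third derivative is a sum of six traces,
\begin{equation}
\av{R_\alpha^2}\le36\sum_{\beta_1,\beta_2,\beta_3}
\frac{|\tau(\V_\alpha\V_{\beta_1}\V_{\beta_2}\V_{\beta_3})|^2}
{k_{\beta_1}k_{\beta_2}k_{\beta_3}} .
\end{equation}
By the inequality of arithmetic and geometric means,
$(k_1k_2k_3)^{-1}\le\frac13\sum_{i<j}(k_ik_j)^{-3/2}$. In each of the three
resulting terms one index has no weight. Bessel's inequality bounds the sum
over that index by $\tau(A^\dag A)$, where $A$ is a product of $\V_\alpha$
and the other two tensors. Summing those two over their representations with
(\ref{schur}) turns $\tau(A^\dag A)$ into the product of their dimensions.
Hence
\begin{equation}
\av{R_\alpha^2}\le36\,I_{3/2}^2 .
\label{sunset}
\end{equation}

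Integration by parts gives $\av{\Phi_\alpha\partial_\alpha S}=1$ and
$\av{(\partial_\alpha S)^2}=k_\alpha+\lambda\Pi_\alpha$. The minimum over
$s$ of $\av{(\partial_\alpha S-s\Phi_\alpha)^2}$ is therefore
$k_\alpha+\lambda\Pi_\alpha-1/G_\alpha$. Comparing with the choice of $s$ in
(\ref{R}) we obtain, for all $L$, $h$ and $\lambda$,
\begin{equation}
0\le k_\alpha+\lambda\Pi_\alpha-\frac1{G_\alpha}\le36\lambda^2I_{3/2}^2 .
\label{twosided}
\end{equation}
It follows that
\begin{equation}
G_\alpha\ge\frac1{k_\alpha+3\lambda I_1},\qquad
0\le\sum_\alpha\left(\frac1{k_\alpha}-G_\alpha\right)\le3\lambda I_1I_2 .
\label{free}
\end{equation}

We now let $L\to\infty$ with an arbitrary $h=h(L)$, and scale the coupling
so that $\lambda I_1\to g\in(0,\infty)$. The modes with $m=0$ alone
contribute $L^2/6$ to $I_1$ at leading order, so $I_1\to\infty$. For each
$N$ we have $I_2\le C_N+I_1/N^2$, with $C_N$ independent of $L$ and $h$.
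Hence $I_2/I_1\to0$ and
\begin{equation}
\lambda^2I_{3/2}^2\le\lambda^2I_1I_2\to0 .
\end{equation}
Let $\nu_L$ be the probability measure on $[-1,1]$ in which the mode $\beta$
places mass $1/(k_\beta I_1)$ at $t_\beta$. Passing to a subsequence if
necessary, we may assume $\nu_L\to\nu$. Then (\ref{edmonds}), (\ref{Pi}),
(\ref{twosided}) and (\ref{free}) give
\begin{equation}
\lim\frac1{G(l)}=l(l+3)+\mu^2+g\left(2+\int p_l\,d\nu\right).
\label{limit}
\end{equation}
This determines the limiting theory. Indeed, let
$\chi(u)=\av{\exp i\sum u_\alpha\Phi_\alpha}$ for a fixed finite set of
$S^4$ modes. Integration by parts with (\ref{R}) and (\ref{sunset}) gives
\begin{equation}
\left|(k_\alpha+\lambda\Pi_\alpha)\frac{\partial\chi}{\partial u_\alpha}
+u_\alpha\chi\right|\le6\lambda I_{3/2}\to0 .
\end{equation}
On integrating along rays from $u=0$ we see that these modes become
independent Gaussians, with inverse variances (\ref{limit}).

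The same argument applies to the commutative model truncated at $n\le L$.
There $w_{\alpha\beta}=1$, and the limit is the local expression
$l(l+3)+\mu^2+3g$. To reproduce it the matrix model would need $\nu$ to be
concentrated at $t=1$. In fact, for every choice of $h(L)$,
\begin{equation}
\int(1-t)\,d\nu\ge\tfrac23 .
\label{nogo}
\end{equation}
To see this, first fix $n$. The trace of $\CAS^{SO(5)}$ on $(n,n,0)$ is
$10/15$ of that of $\CAS^{SO(6)}$, so the mean of $m(m+1)$ with weights
$dim(n,m)$ is $n(n+3)/3$. The further weight $1/k$ does not increase with
$m$ and can only lower this mean. The mean of $1-t$ at fixed $n$ is thus at
least $\frac43\,n(n+3)/(L(L+4))$. Next, with $N=(n+1)(n+2)$, the total
weight of level $n$ is
\begin{equation}
\frac{2n+3}{6}\sum_{m=0}^n(2m+1)\,
\frac{N-m(m+1)}{N-2+\mu^2+hm(m+1)} .
\label{level}
\end{equation}
Each fraction with $m\ge1$ is non-decreasing in $N$. The one with $m=0$ is
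$1+O(1/N)$, and replacing it by 1 changes the weights by a total of only
$O(\ln L)=o(I_1)$. After this replacement the weight is $2n+3$ times a
non-decreasing function of $n$. The mean of $n^2/L^2$ is therefore
asymptotically at least $1/2$, which proves (\ref{nogo}).

The integral in (\ref{limit}) is thus bounded in $l$, equal to 1 for $l=0$,
and at most $1/3$ for $l=1$. It cannot be a polynomial in $l(l+3)$.
{\em For no choice of $h(L)\ge0$ is the limiting inverse propagator a
differential operator.}

For large $h$ we can find $\nu$ explicitly. Suppose that
\begin{equation}
\frac{L^2\ln L}{h}\to a\in[0,\infty),\qquad\frac{\lambda L^2}{6}\to g_0>0 .
\end{equation}
For $m\ge1$ we then have $k=hm(m+1)(1+o(1))$ uniformly. The sum
$\sum_{m=1}^n\frac{2m+1}{m(m+1)}$ equals $2\ln n+O(1)$, and its terms with
$m>n/\ln L$ contribute only $O(\ln\ln L)$. To leading order we may therefore
set $m=0$ in $t_\beta$ and in $N-m(m+1)$. With $u=n/L$ we get, for
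continuous $f$,
\begin{align}
\frac6{L^2}\sum_\beta\frac{f(t_\beta)}{k_\beta}
&\to\int_0^1(2u+4au^3)f(1-2u^2)\,du\nonumber\\
&=\frac12\int_{-1}^1\big(1+a(1-t)\big)f(t)\,dt .
\end{align}
For $f=p_l$ the integral is elementary, since $P_{l+1}(\pm1)=(\pm1)^{l+1}$
and $P_{l+1}$ integrates to zero. The result is
\begin{equation}
\lim\frac1{G(l)}=l(l+3)+\mu^2+2g_0(1+a)
+g_0\,\frac{1+(1+2a)(-1)^l}{(l+1)(l+2)} .
\label{explicit}
\end{equation}
Note that $1/((l+1)(l+2))$ is the propagator of a conformally coupled scalar
on $S^4$, and that $(-1)^l$ is the antipodal map. The non-local term is thus
a conformal propagator together with its antipodal image. The Kaluza-Klein
modes shift the mass and strengthen the image. They decouple precisely when
$a=0$, and the non-local term remains even then.

The effect is also present at fixed coupling. Take $h=\infty$, so that
$I_1\sim L^2/6$ and $I_{3/2}\sim L/3$. The tadpoles for $l=0$ and $l=1$
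differ by exactly $\sum G_\beta(1-t_\beta)$. By (\ref{free}) this is
asymptotically at least
\begin{equation}
\frac{2L^2}3\int_0^1\frac{u^5\,du}{u^2+\lambda/2}\ge\frac{(1-\lambda)L^2}{6},
\end{equation}
and (\ref{twosided}) gives
\begin{equation}
\liminf_{L\to\infty}\frac1{L^2}\left(\frac1{G(0)}-\frac1{G(1)}\right)
\ge\frac{\lambda(1-25\lambda)}6 .
\end{equation}
So $G(1)>G(0)$ at large $L$ for any fixed $\lambda<1/25$. Since
$|p_l|\le1$, this is impossible for a two-point function that is
non-negative in position space, as that of a ferromagnet is.

\section{Comparison with the commutative theory}

We now allow any $SO(5)$ invariant kinetic operator $K$, with eigenvalues
$k(n,m)>0$ given for all $n\ge m\ge0$. The potential
\begin{equation}
V(s)=\tfrac r2s^2+\tfrac\lambda4s^4,\qquad\lambda>0,\quad r\in\mathbb{R},
\end{equation}
need not be convex. In this section $\alpha$ runs over all the spherical
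harmonics on $S^4$ and over the matrix modes with $1\le m\le n\le L$. We put
$b_\alpha=b_n$ for the former and $b_\alpha=0$ for the latter, and define
\begin{equation}
c=\sum_\alpha\frac1{k_\alpha},\qquad
\delta=\sum_\alpha\frac{1-b_\alpha}{k_\alpha},\qquad
\theta=\sup_\alpha\frac{1-b_\alpha}{k_\alpha}.
\label{cdelta}
\end{equation}
We assume that $c$ is finite.

The matrix model is the Gaussian measure with variances $1/k_\alpha$ for the
$\Phi_\alpha$, weighted by $e^{-W}/Z_F$, where $W=\tau(V(\Phi))$. The
commutative model is the Gaussian field $\phi=\sum\phi_\alpha Y_\alpha$ with
variances $1/k(n,0)$, weighted by $e^{-U}/Z_C$, where $U=\int V(\phi)$. The
latter has infinitely many modes. It is well defined because the Gaussian
mean of $\int\phi^4$ is at most $3c^2$. We denote the two expectation values
by $\av{\cdot}_F$ and $\av{\cdot}_C$, and set
\begin{equation}
M=|r|+\lambda c,\qquad
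\epsilon=10M\delta+\frac{4\theta M^3}{\lambda}.
\label{eps}
\end{equation}

We will prove the following. {\em Let $O$ be a functional on $L^2(S^4)$ and
$O'$ a function of Hermitian matrices, each bounded in modulus by 1 and
Lipschitz with constant $\kappa$ in the norm $\|\cdot\|$. Then}
\begin{align}
\big|\av{O(\sigma\Phi)}_F-\av{O(\phi)}_C\big|
&\le\sqrt\epsilon+\kappa\sqrt\delta,\label{main1}\\
\big|\av{O'(\Phi)}_F-\av{O'(\Q\phi)}_C\big|
&\le\sqrt\epsilon+\kappa\sqrt\delta,\label{main2}\\
|\ln Z_F-\ln Z_C|&\le\epsilon/2 .\label{main3}
\end{align}

The idea is to put both fields on one probability space, in such a way that
each of the inequalities (\ref{berezinlieb}) controls one of two relative
entropies.\footnote{Berezin-Lieb inequalities are a standard route to the
classical limit of quantum Gibbs states \cite{Lieb}, and were combined with
relative entropy for that purpose in \cite{LNR}. Here both measures are
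classical, and the inequalities are applied to each field configuration.}
For $m=0$ and $n\le L$, let the pair $(\phi_\alpha,\Phi_\alpha)$ be jointly
Gaussian, with both variances $1/k_\alpha$ and with covariance
$\sqrt{b_\alpha}/k_\alpha$. Let different pairs, and all the remaining modes
of either field, be independent. Call this measure $P_0$. By (\ref{modes}),
\begin{equation}
\Phi=\Q\phi+\eta,\qquad\phi=\sigma\Phi+\zeta,
\label{noise}
\end{equation}
where $\eta$ is independent of $\phi$ and $\zeta$ is independent of $\Phi$.
Both are centred Gaussians whose modes are independent with variances
$(1-b_\alpha)/k_\alpha$. By (\ref{schur}) and the addition theorem, the
means of $\eta^2$ and $\zeta(x)^2$ are constants $\delta_\eta\ID$ and
$\delta_\zeta$, with $\delta_\eta,\delta_\zeta\le\delta$.

Now define two measures on pairs $(\phi,\Phi)$,
\begin{equation}
P_F=e^{-W}P_0/Z_F,\qquad P_C=e^{-U}P_0/Z_C .
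\end{equation}
Under $P_F$ the matrix $\Phi$ is distributed as in the matrix model. The
weight depends only on $\Phi$, so $\zeta$ keeps its distribution and stays
independent of $\Phi$. The corresponding statements hold for $\phi$ and
$\eta$ under $P_C$. The relative entropies $H(P|P')=\int\ln(dP/dP')\,dP$ are
\begin{equation}
\begin{aligned}
H(P_C|P_F)&=\av{W-U}_C+\ln(Z_F/Z_C),\\
H(P_F|P_C)&=\av{U-W}_F-\ln(Z_F/Z_C).
\end{aligned}
\label{entropies}
\end{equation}
We will show that each of the two expectation values is at most
$\epsilon/2$.

Consider the first, and average over $\eta$ at fixed $\phi$. For fixed
Hermitian $A$, Wick's theorem, (\ref{schur}) and the Schwarz inequality
bound the mean of $\tau((A+\eta)^4)$ by
$\tau(A^4)+6\delta\,\tau(A^2)+3\delta^2$. For $A=\Q\phi$ we have
$\tau(A^4)\le\int\phi^4$ by (\ref{berezinlieb}), and
$\tau(A^2)=\|\phi\|^2-D$ with $D=\sum(1-b_\alpha)\phi_\alpha^2\ge0$. Writing
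$y=\av{\|\phi\|^2}_C$, we obtain
\begin{equation}
\av{W-U}_C\le\frac r2\big(\delta_\eta-\av{D}_C\big)
+\frac{3\lambda}2\,\delta y+\frac{3\lambda}4\,\delta^2 .
\label{step}
\end{equation}
It remains to bound $y$ and $\av{D}_C$ in the interacting theory.

By Jensen's inequality $-\ln Z_C$ is at most the Gaussian mean of $U$. Thus,
with $r_+=\max(r,0)$,
\begin{equation}
H(P_C|P_0)+\av{U}_C=-\ln Z_C\le\tfrac12r_+c+\tfrac34\lambda c^2 .
\label{jensen}
\end{equation}
The entropy is non-negative and $\av{U}_C\ge ry/2+\lambda y^2/4$. For
$r\ge0$ this gives $y\le\sqrt3\,c$, and for $r<0$ it gives
$y\le2|r|/\lambda+\sqrt3\,c$. In both cases $\lambda y\le2M$.

We need $\av{D}_C$ only when $r<0$. Then $U\ge-r^2/(4\lambda)$, and
(\ref{jensen}) gives $H(P_C|P_0)\le M^2/\lambda$. The entropy inequality
(\cite{BLM}, chapter 4) states that
$s\av{D}_C\le H(P_C|P_0)+\ln\int e^{sD}dP_0$. We choose $s=1/(4\theta)$.
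Since $-\ln(1-v)\le2v$ for $0\le v\le1/2$,
\begin{equation}
\ln\int e^{sD}dP_0
=-\frac12\sum_{\alpha:\,m=0}\ln\left(1-2s\,\frac{1-b_\alpha}{k_\alpha}\right)
\le2s\delta .
\end{equation}
Hence $\av{D}_C\le2\delta+4\theta M^2/\lambda$. For either sign of $r$ the
first term of (\ref{step}) is now at most $M\delta+2\theta M^3/\lambda$. The
second is at most $3M\delta$, and the third is at most $M\delta$ because
$\delta\le c$. Together they give $\av{W-U}_C\le\epsilon/2$.

For the other expectation value we average over $\zeta$ at fixed $\Phi$, and
use the first inequality of (\ref{berezinlieb}). This gives (\ref{step}) for
$\av{U-W}_F$, with $\delta_\zeta$ in place of $\delta_\eta$, with
$y=\av{\|\Phi\|^2}_F$, and with $D=\sum(1-b_\alpha)\Phi_\alpha^2$ summed
over the matrix modes. The bounds on $y$ and $D$ used three properties of
$U$, and $W$ has all of them. Its Gaussian mean is at most
$r_+c/2+3\lambda c^2/4$, it is at least
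$r\|\Phi\|^2/2+\lambda\|\Phi\|^4/4$, and it is at least $-r^2/(4\lambda)$.
Therefore $\av{U-W}_F\le\epsilon/2$ as well.

Both entropies in (\ref{entropies}) are non-negative, which proves
(\ref{main3}). In their sum the partition functions cancel, so one of them
is at most $\epsilon/2$. Pinsker's inequality \cite{BLM},
$\int|dP-dP'|\le\sqrt{2H(P|P')}$, then gives
\begin{equation}
\int|dP_F-dP_C|\le\sqrt\epsilon .
\end{equation}
The means of $O(\phi)$ under $P_F$ and $P_C$ thus differ by at most
$\sqrt\epsilon$. Under $P_F$, replacing $\phi$ by $\sigma\Phi$ changes the
mean by at most $\kappa\av{\|\zeta\|}_F\le\kappa\sqrt\delta$. This is
(\ref{main1}). The same two steps for $O'(\Phi)$, using $\eta$ under $P_C$,
give (\ref{main2}).

\section{Scalar field theory on the fuzzy $4$-sphere}

We can now give the prescription. Fix $\mu^2>0$, take $\Lambda\ge1$ and
$h\ge\Lambda^2$, and use the action
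\begin{equation}
S[\Phi]=\frac{Tr}{d_L}\left(\frac12\Phi\,(\mu^2+\Delta_h)
\Big(1+\frac{\Delta_h}{\Lambda^2}\Big)^3\Phi
+\frac r2\Phi^2+\frac\lambda4\Phi^4\right).
\label{action}
\end{equation}
This is a single trace over the full associative matrix algebra. It is
exactly $SO(5)$ invariant, and it is built from a fixed number of
commutators, with no projector. Its commutative counterpart is
\begin{equation}
S[\phi]=\int_{S^4}\left(\frac12\phi\,(\mu^2-\nabla^2)
\Big(1-\frac{\nabla^2}{\Lambda^2}\Big)^3\phi
+\frac r2\phi^2+\frac\lambda4\phi^4\right),
\label{commaction}
\end{equation}
which is local and depends on neither $L$ nor $h$. We allow any counterterm
with $|r|\le B\lambda\Lambda^2$, where $B$ is an arbitrary constant. This is
the size of the quadratic divergence. Below, $C$ denotes constants that
depend only on $\mu$ and $B$.

With $\omega=n(n+3)+hm(m+1)$, the eigenvalues satisfy both
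$k\ge\mu^2+\omega$ and $k\ge\omega^4/\Lambda^6$. For the $S^4$ modes we use
the first bound when $n\le\Lambda$ and the second when $n>\Lambda$. With
(\ref{bn}) this gives
\begin{equation}
\sum_n\frac{dim(n,0)}{k(n,0)}\le C\Lambda^2,\qquad
\sum_n\frac{dim(n,0)(1-b_n)}{k(n,0)}\le\frac{C\Lambda^4}{L}.
\end{equation}
For the other modes $dim(n,m)\le Cmn^3$, and
$\sum_nn^3(n^2+v)^{-4}\le C/v^2$ for $v\ge1$. Their contribution to $c$ and
to $\delta$ is therefore at most
\begin{equation}
C\Lambda^6\sum_{m\ge1}m\sum_n\frac{n^3}{(n^2+hm^2)^4}
\le\frac{C\Lambda^6}{h^2},
\end{equation}
uniformly in $L$. Finally $\theta\le1/L+\Lambda^6/h^4$. Since
$h\ge\Lambda^2$ we have $M\le C\lambda\Lambda^2$, and (\ref{eps}) gives
\begin{equation}
\delta\le C\left(\frac{\Lambda^4}{L}+\frac{\Lambda^6}{h^2}\right),\qquad
\epsilon\le C\lambda(1+\lambda)
\left(\frac{\Lambda^6}{L}+\frac{\Lambda^8}{h^2}\right).
\label{rate}
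\end{equation}

This yields our main result. {\em Let $\Lambda$, $\lambda$ and $r$ vary in
any way with $\lambda$ bounded and $|r|\le B\lambda\Lambda^2$, and suppose
that}
\begin{equation}
L/\Lambda^6\to\infty,\qquad h/\Lambda^4\to\infty .
\label{scaling}
\end{equation}
{\em Then the differences (\ref{main1})--(\ref{main3}) between the matrix
model (\ref{action}) and the commutative theory (\ref{commaction}) tend to
zero, at the rate given by (\ref{rate}).} One may for example take $h=L$ and
$\Lambda=L^{1/7}$.

Taking $O=\exp i\int f\phi$, for which $\kappa=\|f\|$, we see that the two
generating functionals agree asymptotically. At fixed $\Lambda$ the matrix
model thus converges to the interacting theory (\ref{commaction}). As
$\Lambda\to\infty$ one generating functional has a limit exactly when the
other does, and the limits coincide. Taking
$O'=\min(1,\|\Phi_\perp\|)$ in (\ref{main2}), where $\Phi_\perp$ is the part
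of $\Phi$ with $m\ge1$, we also see that the total norm of all the unwanted
modes tends to zero in probability.

Section 5 used only (\ref{schur}), the addition theorem,
(\ref{berezinlieb}) and (\ref{modes}). It therefore applies equally to
$S^2_F$, where there are no unwanted modes and
$b_l=\prod_{j<l}\frac{L-j}{L+2+j}\ge1-\frac{l(l+1)}{L+2}$. With
${\cal L}^2$ the usual fuzzy Laplacian and $\Lambda\ge2$, take
\begin{equation}
K=(1+{\cal L}^2)\Big(1+\frac{{\cal L}^2}{\Lambda^2}\Big)^2,\qquad
r=-3\lambda c .
\end{equation}
Then $c\le C\ln\Lambda$, $\delta\le C\Lambda^2/L$ and $\theta\le1/L$, so
that $\epsilon=O(\Lambda^2\ln\Lambda/L)$ at fixed $\lambda$. Up to a
constant, the commutative potential is the Wick ordered $\lambda\phi^4/4$.
By Nelson's theorem \cite{Nelson} (for the sphere see \cite{DDJ}, section
2), this regularized measure converges as $\Lambda\to\infty$, for every
$\lambda>0$, to the continuum $\phi^4_2$ measure. Hence {\em if
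$\Lambda\to\infty$ with $\Lambda^2\ln\Lambda/L\to0$, the generating
functional of $\sigma\Phi$ converges, for smooth sources, to that of
continuum $\phi^4$ theory on $S^2$.} This proves the conjecture of
\cite{GMO} for this choice of higher derivative term.

\section{Conclusions}

Removing the non-$S^4$ modes and recovering quantum field theory on $S^4$
are different problems. The Laplacian of \cite{MO} solves the first, and at
weak coupling the scale at which it does so is $h\sim L^2\ln L$. In that
regime no $h\ge0$ solves the second, and with complete suppression the
residual non-locality is the term
\begin{equation}
g_0\,\frac{1+(-1)^l}{(l+1)(l+2)}
\end{equation}
in the inverse propagator.

The operator (\ref{K}) solves both problems. Under the conditions
(\ref{scaling}) the matrix model agrees with the commutative theory at any
coupling, and it needs no counterterms beyond the commutative ones. The
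matrix size required grows only as a power of the cutoff.

Three limitations should be noted. The results of section 4 assume a
positive bare mass squared, although those of sections 5 and 6 do not. The
exponents in (\ref{scaling}) are sufficient, and we do not claim that they
are optimal; lowering them would matter for numerical work. Finally, in four
dimensions we have shown that the matrix model shares the
$\Lambda\to\infty$ behaviour of ordinary $\phi^4$ theory, but we have not
determined that behaviour. By analogy with the lattice \cite{ADC} the limit
is expected to be Gaussian.

\end{document}
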